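\documentclass[12pt,fleqn]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Eff}{\mathcal{E}}
\newcommand{\Eq}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Liability assignment under shock propagation:\\ arbitrary networks and fewer axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A shock sets off a chain of contract cancellations in an acyclic network, and a liability rule divides the resulting losses. Gudmundsson, Hougaard, Makihara, and Rigos show that, on networks without bottlenecks, efficient implementation, realized-loss dependence, pairwise collusion-proofness, and scale invariance characterize the fixed-weight rules. We characterize, on every network, all rules that satisfy the first two axioms and all rules that satisfy the first three. We then show that efficiency can often be derived instead of assumed. On every network, each continuous rule that satisfies realized-loss dependence and pairwise collusion-proofness implements the efficient paths. Without continuity, the last three axioms characterize the fixed-weight rules if there are no bottlenecks and every path is edge-disjoint from some other path. Up to subdivision of edges, this condition is also necessary.

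\medskip
\noindent
\textbf{Keywords:} Liability assignment, efficient implementation, collusion, bottlenecks, cost sharing in networks
\end{abstract}

\section{Introduction}

A firm that cannot honor all of its contracts has to decide which customer to let down. That customer then faces the same decision, and the disruption travels until it reaches an end consumer. The total damage depends on every choice along the way, so the parties have reason to agree beforehand on a division of losses that encourages good choices.

\citet{GHMR}, henceforth GHMR, model this as a sequential game on a directed acyclic graph and propose four axioms for the liability rule. \textit{Efficient implementation} asks that the equilibrium paths be exactly the cheapest ones. \textit{Realized-loss dependence} excludes the use of losses that did not occur. \textit{Pairwise collusion-proofness} prevents one agent from profitably bribing another to deviate. \textit{Scale invariance} makes the unit of account irrelevant. Their main theorem assumes that there is no \emph{bottleneck}, that is, no intermediate agent who lies on every path. It states that the four axioms then characterize the \emph{fixed-weight rules}, under which each agent pays a constant fraction of the total loss.

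We strengthen this theorem in two directions. The first is to determine what efficiency demands of a contract written on realized losses, with no further assumption. Theorem~\ref{TH:two} characterizes the rules that satisfy the first two axioms on an arbitrary network. Each agent with a choice to make has a first node at which all of her options meet again. Her liability must treat the losses between herself and that node as a single sum and must increase in this sum. Theorem~\ref{TH:stage} adds \textit{pairwise collusion-proofness}. The bottlenecks cut the network into stages, and all liabilities are then functions of the stage totals. The theorem of GHMR is the case of one stage and a homogeneous function.

The second direction is to remove the efficiency axiom. Collusion-proofness involves only pairs, so it does not obviously protect a large group of bystanders from a wasteful choice. Nevertheless, Theorem~\ref{TH:cont} shows that, for continuous rules, \textit{realized-loss dependence} and \textit{pairwise collusion-proofness} imply \textit{efficient implementation} on every network. One consequence is a characterization of the fixed-weight rules by two axioms, \textit{pairwise collusion-proofness} and additivity.

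Without continuity, the answer depends on the network. Theorem~\ref{TH:three} shows that \textit{efficient implementation} can simply be deleted from the theorem of GHMR if every path is edge-disjoint from some other path. This holds, for instance, if every agent other than the end consumers has at least two customers. On all remaining networks without bottlenecks, it is enough to ask for one efficient equilibrium. Theorem~\ref{TH:sharp} shows that the conditions for deleting the axiom are necessary once we allow intermediaries to be inserted along edges. Figure~\ref{FIG:bridge} illustrates what can go wrong.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}
\node at (0,0) (s) {$s$};
\node at (3.6,1) (a) {$a$};
\node at (3.6,-1) (b) {$b$};
\node at (7.2,0) (t) {$t$};
\node at (1.2,-1) (p) {$1$};
\node at (2.4,-1) (q) {$2$};
\node at (4.8,1) (u) {$3$};
\node at (6,1) (v) {$4$};
\draw[very thick,->] (s) -- (a);
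\draw[very thick,->] (a) -- (b);
\draw[very thick,->] (b) -- (t);
\draw[->] (s) -- (p); \draw[->] (p) -- (q); \draw[->] (q) -- (b);
\draw[->] (a) -- (u); \draw[->] (u) -- (v); \draw[->] (v) -- (t);
\end{tikzpicture}
\caption{The thick path shares an edge with every path. Let $s$ and $a$ split all losses equally, with one exception: if the thick path is canceled and its edges have the same positive loss, the other six agents split the total equally. This rule satisfies the last three axioms, yet it can select the thick path when all thin edges are costless.}
\label{FIG:bridge}
\end{figure}

\textit{Related literature.}
The model, the four axioms, and the fixed-weight rules are those of GHMR. They observe that their characterization fails on a line graph, but do not describe the admissible rules when there are bottlenecks. They also show that, without bottlenecks, the first three axioms make liabilities a function of the total loss (their Corollary~2), which is part of the one-stage case of Theorem~\ref{TH:stage}. We borrow their device of extending the losses on one path so that all paths become equally costly (their Lemma~1). Section~\ref{SEC:discussion} explains how our results bear on some of their auxiliary claims.

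Sharing by fixed proportions has been tied to efficiency in other models. \citet{HT} characterize fixed relative cost shares in connection networks and relate them to truthful implementation. \citet{JK} let agents choose paths simultaneously. They obtain the average-cost mechanism and its asymmetric variants by requiring the efficient outcome to be a Pareto-dominant equilibrium. \citet{JKX} axiomatize path selection and value sharing by a planner in sequential processes, and \citet{DM} derive fixed proportions from efficient matching under private information. In our setting, each agent controls only part of a path, and the admissible rules reflect how far her influence extends.

Two tools come from elsewhere. The nodes at which options meet again are known in computer science as post-dominators, and our Lemma~\ref{LE:chain} uses standard reasoning about dominators and disjoint paths \citep[see][]{GT}. The proof of Theorem~\ref{TH:two} builds on the argument that lexicographic preferences have no numerical representation \citep{Debreu}.

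\textit{Outline.}
Section~\ref{SEC:model} sets out the model. Section~\ref{SEC:axioms} characterizes the efficient rules, and Section~\ref{SEC:deriving} derives efficiency from the other axioms. Section~\ref{SEC:discussion} returns to the analysis of GHMR, and Section~\ref{SEC:concluding} concludes. Proofs are in the Appendix.

\section{Model} \label{SEC:model}

We first recall the framework of GHMR, leaving out their assumption on bottlenecks. We then introduce the graph concepts used in our results.

\subsection{Primitives}

A \textbf{network} is a finite directed acyclic graph $(N,E)$ with $n\geq3$ \textbf{agents}, of whom exactly one, the source $s$, has no incoming edge. We fix a topological order $<$ on $N$. Agents with no outgoing edge are sinks. Agents with at least two are \textbf{decision makers}, and $D$ denotes the set of these. A \textbf{path} runs from $s$ to a sink, and a subpath is any segment of a path. The set of paths is $\mathcal P$. A \textbf{bottleneck} is an agent, neither source nor sink, who lies on every path.

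A \textbf{loss function} $\ell\in\mathcal L\equiv\R^E_{\geq0}$ specifies the loss from canceling each edge. The sum over the edges of $P$ is $\ell(P)$, and $\Eff(\ell)$ is the set of \textbf{efficient} paths, which minimize this sum. A \textbf{rule} is a map $\phi\colon\mathcal P\times\mathcal L\to\R^N_{\geq0}$ that is balanced: $\sum_i\phi_i(P,\ell)=\ell(P)$.

\subsection{The induced game and the axioms}

Given $\phi$ and $\ell$, the source picks an outgoing edge, the agent at its other end does the same, and so on until a sink is reached. Information is perfect, strategies are pure and may depend on all earlier moves, and each agent minimizes her liability. Let $\Eq(\ell)$ be the set of paths that arise in subgame-perfect equilibrium.

\begin{axiom}[Efficient implementation]
For each $\ell$, we have $\Eq(\ell)=\Eff(\ell)$.
\end{axiom}

\begin{axiom}[Realized-loss dependence]
If $\ell$ and $\ell'$ agree on the edges of $P$, then $\phi(P,\ell)=\phi(P,\ell')$.
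\end{axiom}

For $v,v'\in\R^N_{\geq0}$, write $v\preceq_i v'$ if $v_i+v_j\leq v'_i+v'_j$ for every $j\in N$, including $j=i$.

\begin{axiom}[Pairwise collusion-proofness]
If a subgame-perfect equilibrium at $\ell$ yields the path $P$, and a unilateral deviation from it by agent $i$ yields $P'$, then $\phi(P,\ell)\preceq_i\phi(P',\ell)$.
\end{axiom}

\begin{axiom}[Scale invariance]
For all $P$, $\ell$, and $\alpha>0$, we have $\phi(P,\alpha\ell)=\alpha\phi(P,\ell)$.
\end{axiom}

The relation $\preceq_i$ is antisymmetric. Summing its inequalities over $j\neq i$ gives
\begin{equation} \label{EQ:bound}
v\preceq_i v' \implies \textstyle\sum_j v_j\leq(n-1)\sum_j v'_j .
\end{equation}

Let $\Delta^N$ be the unit simplex, and let $\Delta^N_\star$ consist of the $w\in\Delta^N$ with $w_i>0$ for all $i\in D$. By a \textbf{fixed-weight rule} we mean a rule $\phi^w(P,\ell)=\ell(P)\,w$ with $w\in\Delta^N_\star$. Theorem~1 of GHMR states that, absent bottlenecks, these are exactly the rules that satisfy Axioms 1--4. Our proofs do not rely on it.

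\subsection{Stages and forks}

In statements about the graph, we identify all sinks with one node $t$. Edges keep their identity, and the sinks remain separate payers.

A \textbf{record} $Q$ is a subpath together with a loss on each of its edges. Its total loss is $|Q|$, and $\oplus$ denotes concatenation. A record is a \emph{history} if it starts at $s$, a \emph{continuation} if it ends at $t$, and an \emph{outcome} if it does both. \textit{Realized-loss dependence} says that $\phi$ is a function of the outcome $O$, and we then write $\phi(O)$.

The \textbf{gates} of a non-sink agent $i$ are the nodes $i=d_0<d_1<\dots<d_m=t$ that lie on every subpath from $i$ to $t$. We write $d(i)=d_1$. The $k$th \textbf{stage} from $i$ consists of the subpaths from $d_{k-1}$ to $d_k$. The \textbf{profile} $\beta(Q)\in\R^m_{\geq0}$ of a continuation $Q$ from $i$ lists its total loss in each stage. The trivial continuation from $t$ has the empty profile.

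Three facts follow directly from the definitions. First, the gates of $d_k$ are $d_k,\dots,d_m$. Hence, if $A$ runs from $i$ to $d(i)$, then $\beta(A\oplus T)=(|A|,\beta(T))$. Second, for an edge $e=ij$, every gate of $i$ other than $i$ is a gate of $j$. Hence $\beta(e\oplus Q)$ is determined by $\beta(Q)$ and the loss on $e$. Third, at a given $\ell$, a continuation is cheapest if and only if it is cheapest in each stage. All efficient continuations from $i$ therefore have the same profile.

Two records form a \textbf{fork at $i$} if they can be written as $H\oplus A\oplus T$ and $H\oplus B\oplus T$, where the \emph{branches} $A$ and $B$ follow distinct subpaths from $i$ to a common node and have no other node in common. The shared parts $H$ and $T$ may be trivial, and the losses on the branches are unrestricted. We use the same term for the underlying subpaths. There is a fork at every decision maker: follow two of her edges onward until the two routes first meet.

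\section{Axiomatic foundations} \label{SEC:axioms}

In this section, the network is arbitrary. We begin with two axioms and then add the others one at a time.

\subsection{Efficient implementation and realized-loss dependence}

An outcome that passes through a decision maker $i$ splits uniquely as $H\oplus A\oplus T$, where $A$ runs from $i$ to $d(i)$. When she moves, $H$ has already happened, and the options for $T$ do not depend on her choice. This suggests that her incentives should be tied to $A$.

\begin{definition}[Choice-monotone rule]
A rule is \textbf{choice-monotone} if it is a function of the outcome and, for each decision maker $i$ and history $H$ ending at $i$, there is a function $g$ such that
\begin{equation} \label{EQ:form}
\phi_i(H\oplus A\oplus T)=g(|A|,T)
\end{equation}
for all records $A$ from $i$ to $d(i)$ and continuations $T$ from $d(i)$, and
\begin{equation} \label{EQ:mono}
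x<x' \text{ and } \beta(T)=\beta(T') \implies g(x,T)<g(x',T').
\end{equation}
\end{definition}

Only decision makers on the canceled path are constrained. What they do not pay can be divided among the other agents as an arbitrary function of the outcome.

\begin{theorem}[Characterization of choice-monotone rules] \label{TH:two}
On every network, a rule satisfies \textit{efficient implementation} and \textit{realized-loss dependence} if and only if it is choice-monotone. Under such a rule, the equilibrium continuations of every subgame are exactly the efficient ones.
\end{theorem}

For instance, without bottlenecks we have $d(s)=t$. The two axioms then force the source's liability to be a strictly increasing function of the total loss alone.

The difficulty in the proof is that \textit{efficient implementation} concerns only the whole game. A subgame might have an inefficient equilibrium that never occurs, because an earlier agent would steer away from it however costly her alternatives were. Such an agent would rank outcomes lexicographically. We show that real-valued liabilities leave too little room for this. Profiles can be colored with countably many colors so that an inefficient equilibrium never has the color of the efficient profile. Every interval of losses contains uncountably many values of one color, and this yields the strict inequalities in~\eqref{EQ:mono}.

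\subsection{Pairwise collusion-proofness}

A \emph{subnetwork} is the union of a non-empty set of paths. In the game restricted to it, agents may choose only its edges, while all $n$ agents continue to pay according to $\phi$. We will also refer to the following weak form of Axiom~1.

\begin{axiom}[Partial implementation]
For each $\ell$, we have $\Eq(\ell)\cap\Eff(\ell)\neq\emptyset$.
\end{axiom}

\begin{proposition}[Restriction to subnetworks] \label{PR:restrict}
Let $\phi$ satisfy \textit{realized-loss dependence} and \textit{pairwise collusion-proofness}. Then \textit{pairwise collusion-proofness} holds in every restricted game. If $\phi$ satisfies \textit{efficient} or \textit{partial implementation}, then that property also holds in every restricted game.
\end{proposition}

The idea is that, by \eqref{EQ:bound}, no equilibrium move is more than $n-1$ times as costly as an alternative. Unwanted edges can thus be shut down by rapidly growing losses, even if the rule is not known to be efficient. Applied to two outcomes $O$ and $O'$ that form a fork at $i$, the proposition gives
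\begin{equation} \label{EQ:fork}
\begin{aligned}
\phi_i(O)\leq\phi_i(O') &\implies \phi(O)\preceq_i\phi(O'),\\
\phi_i(O)=\phi_i(O') &\implies \phi(O)=\phi(O') \text{ and } |O|=|O'|.
\end{aligned}
\end{equation}

Now let $d_0,\dots,d_m$ be the gates of the source, so that $d_1,\dots,d_{m-1}$ are the bottlenecks. Let $D_k=\{i\in D\mid d_{k-1}\leq i<d_k\}$ be the decision makers of stage $k$.

\begin{definition}[Stage rule]
A rule is a \textbf{stage rule} if $\phi(O)=f(\beta(O))$ for a function $f\colon\R^m_{\geq0}\to\R^N_{\geq0}$ with $\sum_jf_j(x)=\sum_kx_k$ such that, for each $k$ and $i\in D_k$,
\begin{enumerate}[label=(\roman*)]
\item $f_i$ is strictly increasing in $x_k$, and
\item $f_i+f_j$ is non-decreasing in $x_k$ for each $j\in N$.
\end{enumerate}
\end{definition}

\begin{theorem}[Characterization of stage rules] \label{TH:stage}
On every network, a rule satisfies \textit{efficient implementation}, \textit{realized-loss dependence}, and \textit{pairwise collusion-proofness} if and only if it is a stage rule.
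\end{theorem}

The function $f$ need not be continuous or separable across stages. A bystander may even pay less when the loss in a stage rises, provided that her gain does not exceed the extra payment of any decision maker in that stage.

\subsection{Scale invariance}

A stage rule is scale invariant exactly when $f$ is homogeneous of degree one. If $m=1$, this means that $f(x)=xf(1)$ with $f(1)\in\Delta^N_\star$. If $m\geq2$, then $f(x)=\sum_kx_kw^k$ with distinct, strictly positive $w^k\in\Delta^N$ defines a scale-invariant stage rule that is not a fixed-weight rule. We record these observations.

\begin{corollary} \label{CO:four}
On every network, Axioms 1--4 characterize the stage rules for which $f$ is homogeneous of degree one. These coincide with the fixed-weight rules if and only if the network has no bottlenecks.
\end{corollary}

\section{Deriving efficiency} \label{SEC:deriving}

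We now drop \textit{efficient implementation}. By \eqref{EQ:fork}, an agent can be indifferent between the branches of a fork only if they are equally costly. The question is whether her strict preferences must point in the right direction as well.

\subsection{Continuous rules}

Call a rule \emph{continuous} if $\phi(P,\cdot)$ is continuous for each path $P$.

\begin{theorem}[Collusion-proofness implies efficiency] \label{TH:cont}
On every network, each continuous rule that satisfies \textit{realized-loss dependence} and \textit{pairwise collusion-proofness} is a stage rule. In particular, it satisfies \textit{efficient implementation}.
\end{theorem}

Call a rule \emph{additive} if $\phi(P,\ell+\ell')=\phi(P,\ell)+\phi(P,\ell')$ for all $P$, $\ell$, and $\ell'$. Under such a rule, different kinds of damage can be settled separately.

\begin{corollary} \label{CO:additive}
On every network, a rule is additive and pairwise collusion-proof if and only if it is a stage rule with $f(x)=\sum_kx_kw^k$, where $w^k\in\Delta^N$ and $w^k_i>0$ for $i\in D_k$. Without bottlenecks, these two properties characterize the fixed-weight rules.
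\end{corollary}

\subsection{Scale-invariant rules}

We return to the original axioms. \textit{Scale invariance} gives continuity only along rays, and Figure~\ref{FIG:bridge} shows that this can be too little. The following property of the network is what is missing there.

\begin{definition}[Backup paths]
A network has \textbf{backup paths} if, for each path $P$, some path has no edge in common with $P$.
\end{definition}

The backup may pass through the same agents as $P$. If every non-sink agent is a decision maker, then a backup is found by always choosing an edge outside $P$. The property also holds in tiered networks with at least two agents per intermediate tier and complete links between consecutive tiers.

\begin{theorem}[Fixed weights from three axioms] \label{TH:three}
Consider a network without bottlenecks.
\begin{enumerate}[label=(\alph*)]
\item If it has backup paths, then a rule satisfies \textit{realized-loss dependence}, \textit{pairwise collusion-proofness}, and \textit{scale invariance} if and only if it is a fixed-weight rule.
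\item With or without backup paths, a rule satisfies these three axioms and \textit{partial implementation} if and only if it is a fixed-weight rule.
\end{enumerate}
\end{theorem}

In the proof, two disjoint paths determine the weights. We extend the fixed-weight formula to outcomes whose loss is concentrated on the first edge, and then let losses spread downstream one agent at a time. At the first failure, some agent must prefer a costly outcome to a cheaper bypass. This contradicts \textit{partial implementation}. With a backup path, we show instead that the preference spreads upstream to the agents who could switch to the backup. The earliest of them then turns down an alternative so cheap that \eqref{EQ:bound} is violated.

\subsection{Necessity of the network conditions}

A \emph{subdivision} of a network is obtained by repeatedly (possibly zero times) replacing an edge $i\to j$ with $i\to k\to j$ for a new agent $k$. This adds intermediaries but no choices.

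\begin{theorem}[When efficiency is redundant] \label{TH:sharp}
For a network with at least two paths, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The network has backup paths and no bottlenecks.
\item On every subdivision, Axioms 2--4 characterize the fixed-weight rules.
\item On every subdivision, Axioms 2--4 imply \textit{efficient implementation}.
\end{enumerate}
\end{theorem}

The intermediaries serve to spread a loss so thinly that no single victim can afford the bribe needed to prevent it. Appendix~\ref{APP:additional} shows that the reference to subdivisions cannot be omitted.

\section{Discussion} \label{SEC:discussion}

Our results clarify two auxiliary points in GHMR. Neither affects the validity of their main theorem.

\subsection{Efficiency off the equilibrium path}

Corollary~1 of GHMR states that Axioms 1 and 2 imply efficient choices after every history. Their argument compares efficient continuations, and thereby takes for granted that these are played after a deviation. Theorem~\ref{TH:two} establishes the conclusion without this premise.

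Their Proposition~1 asserts in addition that, given efficient continuations, a move with a strictly lower liability for the mover must be strictly cheaper. This can fail when liabilities jump. Take the edges $st$, $si$, $ik$, $ij$, $jk$, $kt$, $kh$, and $ht$. There are no bottlenecks, and $d(i)=k$. Let $s$ and $k$ each pay a quarter of the total. Let $i$ pay half, except that she pays a quarter if the path ends with $kt$ and has no loss between $i$ and $k$. The sink pays the rest. This rule is choice-monotone. If only $si$ has a positive loss, then both moves of $i$ are efficient, yet she pays less on $s\to i\to k\to t$ than on $s\to i\to j\to k\to h\to t$. The example also shows why $g$ in \eqref{EQ:form} must be allowed to depend on $T$ and not only on $\beta(T)$.

\subsection{Independence of efficient implementation}

To show that Axiom~1 is independent of the others, GHMR use the rule that charges everything to the source. If the source is the only decision maker, this is a fixed-weight rule. Otherwise, another decision maker is indifferent between branches with different losses, so the rule violates \textit{pairwise collusion-proofness} by \eqref{EQ:fork}. By Theorem~\ref{TH:three}, no valid example exists on their networks with backup paths. Figure~\ref{FIG:bridge} gives one on a network without backup paths.

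\section{Concluding remarks} \label{SEC:concluding}

We have described all rules based on realized losses that implement the efficient paths, with and without collusion-proofness, on every network. Efficiency makes each decision maker answer for the losses up to the point where her options meet again. Collusion-proofness extends this responsibility to the whole stage, and for continuous rules it delivers efficiency by itself. One question remains unsettled. Theorem~\ref{TH:sharp} identifies the networks on which Axiom~1 is redundant only up to subdivision. For a given network without backup paths, redundancy can depend on the number of agents who make no choice, and we do not determine the threshold.

\appendix

\section{Proofs} \label{APP:proofs}

\subsection{Preliminaries}

Let $H$ be a history ending at $i$, and let $\ell$ agree with $H$. Write $\Eq_H(\ell)$ for the equilibrium continuations of the subgame after $H$, and $\Eff_i(\ell)$ for the cheapest continuations from $i$. The game is finite and has perfect information. Hence equilibria exist, and equilibria of disjoint subgames can be extended by backward induction to an equilibrium of the whole game. For an edge $e$ out of $i$, it follows that $e\oplus Q\in\Eq_H(\ell)$ if and only if $Q\in\Eq_{H\oplus e}(\ell)$ and, for every other edge $e'$ out of $i$,
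\begin{equation} \label{EQ:rec}
\phi_i(H\oplus e\oplus Q)\leq\phi_i(H\oplus e'\oplus R)\quad\text{for some }R\in\Eq_{H\oplus e'}(\ell).
\end{equation}
Under \textit{realized-loss dependence}, the subgame depends only on $H$ and on the losses of the edges reachable from $i$.

Call two continuations $Q$ and $R$ from $i$ \emph{rivals} if they start with different edges, agree on the losses of their common edges, and have the following property: every continuation from $i$ made up of their edges has the same total as the one of $Q$ and $R$ whose first edge it uses. Two continuations that form a fork at $i$ are rivals. Rivals remain rivals if the losses on their first edges are changed. If all other edges reachable from $i$ have sufficiently large losses, then each rival is efficient after its first edge, and the cheaper one is efficient from $i$.

We use the theorem of \citet{Menger} in the following standard directed form. Let $i$, $u$, and $u'$ be distinct nodes. If no single node other than $i$ meets every subpath from $i$ to $\{u,u'\}$, then there are subpaths from $i$ to $u$ and from $i$ to $u'$ that share only $i$.

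\begin{lemma}[Chains of forks] \label{LE:chain}
Let $i$ be a decision maker and $d=d(i)$.
\begin{enumerate}[label=(\alph*)]
\item There are two distinct subpaths from $i$ to $d$ that share only their endpoints. Any two subpaths from $i$ to $d$ are linked by a finite sequence in which consecutive terms form a fork at $i$.
\item Any two records from $i$ to $d$ with the same total are linked by a finite sequence of records with that total, in which consecutive terms form a fork at $i$.
\item Any two continuations from $i$ with the same profile are linked by a finite sequence of continuations with that profile, in which consecutive terms are rivals.
\end{enumerate}
In (b) and (c), the sequence can be chosen to have at least one step.
\end{lemma}

\begin{proof}
(a) Call a node $v\neq i$ that is reachable from $i$ \emph{exposed} if no node other than $i$ and $v$ lies on every subpath from $i$ to $v$. The successors of $i$ are exposed, and so is $d$. We prove the linking claim for every exposed endpoint $v$ by induction in the topological order.

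Label a subpath $A$ from $i$ to $v$ by its last exposed node before $v$. If $A$ is a single edge, label it by that edge. Suppose that $A$ has the node $u$ as its label, and let $y$ lie strictly between $u$ and $v$ on $A$. We claim that $u$ lies on every subpath from $i$ to $y$. Let $\hat u$ be the earliest node other than $i$ that lies on all of them. Then $\hat u$ is exposed and lies on $A$, so it does not come after $u$. Every subpath from $i$ to $u$ extends along $A$ to $y$, and therefore contains $\hat u$. As $u$ is exposed, $\hat u=u$, which proves the claim.

Let $A$ and $A'$ be subpaths from $i$ to $v$ with different labels. If one is a single edge, they already share only their endpoints. Otherwise, let $u\neq u'$ be the labels. Both are exposed, so Menger's theorem gives subpaths $C$ and $C'$ from $i$ to $u$ and $u'$ that share only $i$. Let $B$ follow $C$ and then $A$, and let $B'$ follow $C'$ and then $A'$. By induction, $A$ is linked to $B$ and $A'$ to $B'$. Suppose that $B$ and $B'$ share an interior node $y$. By symmetry, we may take $y$ to lie strictly between $u$ and $v$ on $A$. By the claim, $u$ lies on $B'$. It is exposed, so it cannot come after $u'$ on $B'$. Thus $u$ lies on $C'$, a contradiction. Hence $B$ and $B'$ share only their endpoints, and $A$ is linked to $A'$.

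If distinct subpaths have the same label, then this label is a node $u$. As $v$ is exposed, some subpath from $i$ to $v$ avoids $u$. It has a different label and is linked to both. This completes the induction. Since $i$ is a decision maker, there are two distinct subpaths from $i$ to $d$, and the argument then also produces a pair $B,B'$ that share only $i$ and $d$.

(b) Take the pair $B,B'$ from (a). Link the subpath of the first record to $B$ and that of the second to $B'$. At each step, keep the losses on the shared part and give the new branch the total of the old one. The resulting records on $B$ and $B'$ form a fork, which joins the two sequences.

(c) Write the continuations as $A\oplus T$ and $A'\oplus T'$, split at $d$. We can transform $T$ into $T'$ one stage at a time. A stage whose initial gate is not a decision maker is a single edge, on which they already agree. In any other stage, (b) applies. This gives a sequence $T=T_0,\dots,T_K=T'$ with a common profile in which consecutive terms form a fork. Give $B$ and $B'$ losses with total $|A|$. Then $B\oplus T_k$ and $B'\oplus T_{k+1}$ are rivals. Before, between, and after these steps, use (b) to change the first stage while the rest is held fixed.
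\end{proof}

\subsection{Proofs for Section~\ref{SEC:axioms}}

\begin{proof}[Proof of Theorem~\ref{TH:two}]
Call a history $H$ ending at $i$ \emph{exact} if $\Eq_H(\ell)=\Eff_i(\ell)$ for every $\ell$ that agrees with it. \textsc{Part~I} proves that all histories are exact under a choice-monotone rule. The remaining parts prove that the two axioms imply choice-monotonicity.

\medskip
\textsc{Part I: Sufficiency.}
Histories ending at a sink are exact. Suppose that all one-edge extensions of $H$ are exact. If its endpoint $i$ is not a decision maker, then $H$ is exact. Otherwise, assume that \eqref{EQ:form} and \eqref{EQ:mono} hold at $H$.

The candidates for $\Eq_H(\ell)$ are the continuations $A\oplus T$ that are efficient after their first edge. In each of them, $T$ is efficient from $d(i)$, so $\beta(T)$ is the same for all candidates. By \eqref{EQ:mono}, an inefficient candidate costs $i$ strictly more than every candidate that starts with an efficient edge. It therefore fails \eqref{EQ:rec}. Now let $A\oplus T$ be efficient. Every other edge out of $i$ starts a candidate $A'\oplus T$ with the same $T$ and with $|A'|\geq|A|$. Hence \eqref{EQ:rec} holds. Thus $H$ is exact, and backward induction completes this part.

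\medskip
From now on, $\phi$ satisfies \textit{efficient implementation} and \textit{realized-loss dependence}.

\medskip
\textsc{Part II: Efficient continuations are equilibria.}
Let $H$ end at $i$ and agree with $\ell$. Put large losses on the edges that depart from $H$ before $i$. This leaves the subgame after $H$ unchanged and makes $H\oplus Q$ efficient for each $Q\in\Eff_i(\ell)$. Then $H\oplus Q$ is an equilibrium outcome, so
\begin{equation} \label{EQ:incl}
\Eff_i(\ell)\subseteq\Eq_H(\ell).
\end{equation}

\medskip
\textsc{Part III: Colorings.}
A \emph{coloring} for $H$ is a map $\chi$ from the profiles of continuations from $i$ to a countable set, with the following property. If $\ell$ agrees with $H$, $Q\in\Eq_H(\ell)$ is inefficient, and $Q^*\in\Eff_i(\ell)$, then $\chi(\beta(Q))\neq\chi(\beta(Q^*))$.

Suppose that $H$ has a coloring $\chi$ and that $i$ is a decision maker. Write profiles as $(x,\tau)$, where $x$ is the first coordinate. For fixed $\tau$, write $a\lhd b$ if $a<b$ and $\chi(\cdot,\tau)$ takes the same value at $a$, at $b$, and at infinitely many points between them. Every non-degenerate interval contains an uncountable set of one color. All but countably many points of such a set are limits of its points from the right. Hence every non-degenerate interval contains points $a\lhd b\lhd b'$.

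Let $a\lhd b$, $\beta(Q)=(a,\tau)$, and $\beta(R)=(b,\tau)$. We claim that
\begin{equation} \label{EQ:strict}
\phi_i(H\oplus Q)<\phi_i(H\oplus R)\quad\text{if the first edge of $R$ has loss at least $b-a$.}
\end{equation}
Lower that loss by $b-a$, and link $Q$ to the result by rivals $Q_0,\dots,Q_K$ with $K\geq1$, using Lemma~\ref{LE:chain}(c). Choose points $a=a_0<\dots<a_K=b$ of one color, and raise the first loss of $Q_k$ by $a_k-a$. The sequence now runs from $Q$ to $R$.

Fix $k<K$. Let $\ell$ agree with $H$, $Q_k$, and $Q_{k+1}$ and be large elsewhere. By \eqref{EQ:incl}, $Q_k\in\Eq_H(\ell)$, and $Q_{k+1}$ is an equilibrium continuation after its first edge. If $\phi_i(H\oplus Q_{k+1})\leq\phi_i(H\oplus Q_k)$, then $Q_{k+1}$ also satisfies \eqref{EQ:rec}. It would then be an inefficient equilibrium continuation with the color of the efficient $Q_k$, which is impossible. So $\phi_i$ rises strictly at each step, proving \eqref{EQ:strict}.

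Next, define
\[
F(x,\tau)=\sup\{\phi_i(H\oplus Q)\mid\beta(Q)=(x,\tau)\}.
\]
This is finite, because no liability exceeds the total loss. We show that $F$ is strictly increasing in $x$.

Let $\beta(Q)=(x,\tau)$ and $x<x'$. For each node $v$ reachable from $i$, let $p(v)$ be the loss of $Q$ up to its last node from which $v$ is reachable (every node is reachable from itself). As in Lemma~1 of GHMR, the losses $\ell(uv)=p(v)-p(u)$ are non-negative, agree with $Q$, and make every continuation from $i$ efficient. All continuations thus have profile $(x,\tau)$. Add $x'-x$ to each edge out of $i$ other than the first edge of $Q$. Then $Q$ remains efficient, and every continuation with a different first edge has profile $(x',\tau)$. By \eqref{EQ:incl} and \eqref{EQ:rec}, $\phi_i(H\oplus Q)\leq F(x',\tau)$. So $F$ is non-decreasing in $x$.

Now choose $a\lhd b\lhd b'$ between $x$ and $x'$. Let $R$ and $R'$ have profiles $(b,\tau)$ and $(b',\tau)$, with their whole first-stage loss on the first edge. By \eqref{EQ:strict},
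\[
F(x,\tau)\leq F(a,\tau)\leq\phi_i(H\oplus R)<\phi_i(H\oplus R')\leq F(x',\tau).
\]
We can therefore choose, for each profile, a rational number $q(x,\tau)$ with
\[
F(x,\tau)<q(x,\tau)<F(x+1,\tau).
\]

\medskip
\textsc{Part IV: Every history has a coloring.}
By \textit{efficient implementation}, a constant map is a coloring for the trivial history. Let $H$ end at $i$ and have a coloring $\chi$. Extend it by an edge $e=ij$ with a given loss. Recall that $\beta(Q)$ determines $\beta(e\oplus Q)$. If $i$ is not a decision maker, assigning the color $\chi(\beta(e\oplus Q))$ to $\beta(Q)$ gives a coloring for $H\oplus e$. If $i$ is a decision maker, assign the pair
\[
\bigl(\chi(\beta(e\oplus Q)),\ q(\beta(e\oplus Q))\bigr).
\]

Suppose that this is not a coloring. Then, at some $\ell$, an inefficient $Q\in\Eq_{H\oplus e}(\ell)$ receives the same pair as some $Q^*\in\Eff_j(\ell)$. Let $(x^*,\tau^*)=\beta(e\oplus Q^*)$. For every other edge $e'$ out of $i$, fix an efficient continuation $R_{e'}$ after it. The profile of $e'\oplus R_{e'}$ also ends in $\tau^*$. Choose $a\lhd b$ with respect to $\tau^*$ such that $a\geq x^*+1$ and $b-a\leq1$. Reset each $\ell(e')$ so that $e'\oplus R_{e'}$ has profile $(b,\tau^*)$. For $a$ large enough, the new losses are at least $1$. The subgames following $i$'s move along $e$ are unaffected. By \eqref{EQ:strict},
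\begin{align*}
\phi_i(H\oplus e\oplus Q)&<q(\beta(e\oplus Q))=q(x^*,\tau^*)\\
&<F(x^*+1,\tau^*)\leq F(a,\tau^*)\leq\phi_i(H\oplus e'\oplus R_{e'}).
\end{align*}
By \eqref{EQ:incl} and \eqref{EQ:rec}, the inefficient $e\oplus Q$ is now an equilibrium continuation after $H$. But $e\oplus Q^*$ is efficient and has the same color under $\chi$, a contradiction.

\medskip
\textsc{Part V: Necessity.}
We show by backward induction that every history is exact, and that \eqref{EQ:form} and \eqref{EQ:mono} hold at those ending at a decision maker. Let $H$ end at $i\in D$, and let all its one-edge extensions be exact.

Let continuations $Q$ and $R$ from $i$ form a fork at $i$, with $|Q|\leq|R|$. Make all other edges reachable from $i$ very costly. Then $Q\in\Eq_H(\ell)$ by \eqref{EQ:incl}. By exactness, the rest of $R$ is the only equilibrium continuation after its first edge. So \eqref{EQ:rec} gives $\phi_i(H\oplus Q)\leq\phi_i(H\oplus R)$, with equality if $|Q|=|R|$. Lemma~\ref{LE:chain}(b) now yields \eqref{EQ:form}. Applying the inequality to the disjoint pair in Lemma~\ref{LE:chain}(a) shows that $g(\cdot,T)$ is non-decreasing.

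Finally, let $x<x'$ and $\beta(T)=\beta(T')=\tau$. By \textsc{Part~IV}, $H$ has a coloring, so we can choose $a\lhd b$ between $x$ and $x'$. Apply \eqref{EQ:strict} with the loss $b$ placed on the first edge:
\[
g(x,T)\leq g(a,T)<g(b,T')\leq g(x',T').
\]
This is \eqref{EQ:mono}. By \textsc{Part~I}, $H$ is exact.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PR:restrict}]
To \emph{block} a set $X$ of edges, let $\Lambda$ be the sum of the losses outside $X$. Choose numbers $M_v$ in reverse topological order such that
\[
M_v>(n-1)\bigl(\Lambda+\textstyle\sum_{v'>v}M_{v'}\bigr),
\]
and give every edge of $X$ out of $v$ the loss $M_v$. Consider two paths that coincide and avoid $X$ until $v$, where the first takes an edge in $X$ and the second an edge outside $X$. The first is more than $n-1$ times as costly as the second. By \eqref{EQ:bound}, its liability vector is not $\preceq_v$ that of the second.

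We first show that \textit{pairwise collusion-proofness} holds in every subgame. Take an equilibrium of the subgame after $H$. Block the edges that depart from $H$ before its endpoint, which does not alter the subgame, and extend the equilibrium to the whole game. If its path left $H$ at some $v$, then the deviation by $v$ that stays on $H$ would violate the axiom. So the path follows $H$, and the axiom applies to all deviations within the subgame.

Now take a subnetwork with given losses and block all other edges. By the two preceding paragraphs, after any history in the subnetwork, every equilibrium of the subgame starts with an edge of the subnetwork. So every equilibrium of the full game restricts to an equilibrium of the restricted game.

Conversely, an equilibrium of the restricted game extends to the full game by backward induction. After histories that leave the subnetwork, choose any equilibrium. At a history within it, some move is optimal, and every optimal move lies in the subnetwork. The prescribed move, which is optimal within the subnetwork, is therefore optimal overall.

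The two games thus have the same equilibrium paths, and deviations within the subnetwork lead to the same paths in both. They also have the same efficient paths. All three properties are therefore inherited.
\end{proof}

\begin{lemma} \label{LE:stage}
Let $\phi$ satisfy \textit{realized-loss dependence} and \textit{pairwise collusion-proofness}. Suppose that, whenever outcomes $O$ and $O'$ form a fork at an agent $i$,
\begin{equation} \label{EQ:forkeff}
\phi_i(O)\leq\phi_i(O')\iff|O|\leq|O'|.
\end{equation}
Then $\phi$ is a stage rule.
\end{lemma}

\begin{proof}
By \eqref{EQ:forkeff} and \eqref{EQ:fork}, two outcomes that form a fork and have equal totals have equal liabilities. Two outcomes with the same profile are linked by such forks: apply Lemma~\ref{LE:chain}(b) in each stage that is not a single edge. Hence $\phi(O)=f(\beta(O))$ for some $f$.

Let $i\in D_k$, and let profiles $x$ and $x'$ differ only in that $x_k<x'_k$. Take two paths that form a fork at $i$. Their branches lie within stage $k$. Place the losses $x_k$ and $x'_k$ on the first edges of the two branches, no other loss in stage $k$, and the common totals in the other stages. Then \eqref{EQ:forkeff} gives $f_i(x)<f_i(x')$, and \eqref{EQ:fork} gives $f(x)\preceq_if(x')$.
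\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:stage}]
Under the three axioms, Proposition~\ref{PR:restrict} applied to a fork gives \eqref{EQ:forkeff}. So $\phi$ is a stage rule by Lemma~\ref{LE:stage}.

Conversely, a stage rule depends only on realized losses. Let $i\in D_k$ move, and suppose that the equilibrium continuations after each of her moves are the efficient ones. The resulting outcomes have the same totals in all stages other than $k$. By (i), she ranks them by total loss. Backward induction with \eqref{EQ:rec} shows that every history is exact, which gives \textit{efficient implementation}. A deviation by $i$ from an equilibrium is followed by efficient play. It can thus change only $x_k$, and cannot lower it. \textit{Pairwise collusion-proofness} follows from (ii).
\end{proof}

\subsection{Proofs for Section~\ref{SEC:deriving}}

\begin{proof}[Proof of Theorem~\ref{TH:cont}]
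Let paths $P$ and $P'$ form a fork at $i$, and set $h(\ell)=\phi_i(P,\ell)-\phi_i(P',\ell)$. By \eqref{EQ:fork}, the continuous function $h$ has no zero on the convex set $\{\ell\mid\ell(P)>\ell(P')\}$. This set contains a loss function with $\ell(P')=0$, at which $\phi(P',\ell)=0$ and hence $h\geq0$. So $h>0$ on the whole set. By symmetry, $h<0$ when $\ell(P)<\ell(P')$. A loss function with $\ell(P)=\ell(P')$ is a limit of points from each of the two sets, so $h=0$ there. This proves \eqref{EQ:forkeff}. Now apply Lemma~\ref{LE:stage} and Theorem~\ref{TH:stage}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CO:additive}]
A non-negative additive function on $\R_{\geq0}$ is linear. An additive rule therefore satisfies $\phi(P,\ell)=\sum_e\ell(e)\phi(P,\mathbf 1_e)$, where $\mathbf 1_e$ puts a unit loss on $e$ alone. If $e$ is not on $P$, then $\phi(P,\mathbf 1_e)=0$ by balance. So the rule is continuous and satisfies \textit{realized-loss dependence}. If it is also pairwise collusion-proof, then it is a stage rule by Theorem~\ref{TH:cont}, and $f$ is linear. The linear stage rules are those in the statement. The converse follows from Theorem~\ref{TH:stage}.
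\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:three}]
Fixed-weight rules satisfy all the axioms by Corollary~\ref{CO:four}. For the converse, let $\phi$ satisfy Axioms 2--4. As there are no bottlenecks and $n\geq3$, the source is a decision maker and $d(s)=t$.

\medskip
\textsc{Part I: The weights.}
By Lemma~\ref{LE:chain}(a), there are distinct paths $P_1$ and $P_2$ that share only $s$ and $t$. Any outcome $O_1$ on $P_1$ forms a fork at $s$ with any outcome $O_2$ on $P_2$. If $\phi_s(O_1)=0$, then comparing with the zero outcome on $P_2$ in \eqref{EQ:fork} gives $|O_1|=0$. The same holds for $O_2$. So if both totals are positive, \textit{scale invariance} lets us rescale $O_2$ until the source is indifferent. By \eqref{EQ:fork}, $\phi(O_1)/|O_1|=\phi(O_2)/|O_2|$. This ratio is therefore a constant $w\in\Delta^N$, and $w_s>0$.

Call an outcome \emph{good} if $\phi(O)=|O|\,w$, and \emph{bad} otherwise. Goodness is preserved by scaling. Outcomes on $P_1$ and $P_2$ and outcomes with zero total are good.

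Suppose that $w_i>0$ and that, for every $z\geq z_0$, an outcome $O$ forms a fork at $i$ with a good outcome of total $z$. If $\phi_i(O)\geq w_iz_0$, then $i$ is indifferent in one of these forks, and $O$ is good by \eqref{EQ:fork}. Under this supposition, we thus have
\begin{equation} \label{EQ:ray}
O\text{ is bad}\implies\phi_i(O)<w_iz_0\ \text{ and }\ \phi(O)\preceq_iz_0w.
\end{equation}

Number the non-sink agents $1,\dots,\nu$ in topological order, so $s=1$. Let $\lambda_u(O)$ be the loss of $O$ on edges out of agents numbered $u$ or higher. We prove the following for $u=2,\dots,\nu+1$:
\begin{equation}
\text{there is $\eps\in(0,1)$ such that every $O$ with $\lambda_u(O)\leq\eps|O|$ is good.} \tag{$I_u$}
\end{equation}
As $\lambda_{\nu+1}=0$, statement $(I_{\nu+1})$ says that all outcomes are good.

\medskip
\textsc{Part II: The base case.}
Call a path \emph{tame} if, for some $C>1$, all outcomes on it with $|O|\geq C\lambda_2(O)$ are good. The path $P_1$ is tame. Let $P'$ be tame with constant $C$, let $P$ form a fork with it at $s$, and let $O$ be a bad outcome on $P$. On $P'$, keep the losses of $O$ on the shared part, and put a loss on the first edge only of the other branch. These outcomes have $\lambda_2\leq\lambda_2(O)$ and attain every total $z\geq C\lambda_2(O)$. By \eqref{EQ:ray} and \eqref{EQ:bound},
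\[
0<|O|\leq(n-1)C\lambda_2(O).
\]
So $P$ is tame with constant $nC$. By Lemma~\ref{LE:chain}(a), all paths are tame. There are finitely many, so $(I_2)$ holds.

For a decision maker $i\neq s$, take two paths that form a fork at $i$. Put a unit loss on their common first edge, a small positive loss on one branch, and no loss elsewhere. Both outcomes are good by $(I_2)$. If $w_i=0$, then $i$ is indifferent between them, contrary to \eqref{EQ:fork}. Hence $w\in\Delta^N_\star$.

\medskip
\textsc{Part III: A nearly minimal bad outcome.}
Suppose that $(I_u)$ holds with constant $\eps$, where $2\leq u\leq\nu$, but that $(I_{u+1})$ fails. Set $\gamma=\eps^2/(2n)$ and $\theta_0=\eps/n$. Choose $\delta>0$ so small that
\begin{equation} \label{EQ:delta}
2\delta<\gamma,\qquad\delta^2\leq\theta_0\gamma,\qquad(n-1)\bigl(\theta_0+(n+1)\delta\bigr)<\eps.
\end{equation}
In particular, $\delta<\gamma<\eps$ and $\theta_0<1-\delta$.

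There is a bad outcome with total $1$ and $\lambda_{u+1}\leq\delta^2$. By $(I_u)$, it has $\lambda_u>\eps$, so it passes through $u$. Let $T$ be its continuation from $u$. Then $|T|>\eps$, and the loss of $T$ after its first edge is at most $\delta^2$.

Consider all histories $H$ ending at $u$ for which $H\oplus T$ is bad and has total at most $1$. Choose one for which $|H|$ exceeds the infimum by less than $\delta^2$. Let $O=H\oplus T$, and let $P$ be its path. Then $\eps<|O|\leq1$, and
\begin{equation} \label{EQ:minimal}
H'\oplus T\text{ is good for every history $H'$ ending at $u$ with }|H'|\leq|H|-\delta^2.
\end{equation}

Since $u$ is not a bottleneck, some path avoids it. Let $i$ be its last node on $P$ before $u$. Following it from $i$ until it next meets $P$, which happens after $u$, gives a fork with $P$ at $i$. Keep the losses of $O$ on the shared parts, and put a loss on the first edge only of the new branch. These outcomes attain every total $z\geq|H|+\delta$. They are good by $(I_u)$, because they have $\lambda_u\leq\delta^2\leq\eps z$. By \eqref{EQ:ray},
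\begin{equation} \label{EQ:under}
\phi_i(O)<w_i(|H|+\delta)\quad\text{and}\quad\phi(O)\preceq_i(|H|+\delta)\,w.
\end{equation}

Now $|H|+\delta<|O|$. In the game restricted to the fork with $z=|H|+\delta$, the only equilibrium outcome is therefore the inefficient one, $O$. By Proposition~\ref{PR:restrict}, this contradicts \textit{partial implementation}. This completes the induction for statement (b).

\medskip
\textsc{Part IV: Detours along a backup path.}
For statement (a), let $P'$ be a path with no edge in common with $P$. By \eqref{EQ:under} and \eqref{EQ:bound}, $\eps<(n-1)(|H|+\delta)$. With \eqref{EQ:delta}, this gives $|H|\geq\eps/n$.

Let $s=c_0<\dots<c_k\leq u$ be the nodes of $P'$ on $H$, and let $c_{k+1}$ be the next node of $P'$ on $P$. It comes after $u$. For $r=0,\dots,k$, let \emph{detour} $r$ be the part of $P'$ from $c_r$ to $c_{r+1}$. It meets $P$ only at its endpoints and uses no edge of $P$. For $r<k$, let $x_r$ be the loss of $H$ between $c_r$ and $c_{r+1}$. Let $x_k$ be $\gamma$ plus the loss of $H$ between $c_k$ and $u$. Thus
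\[
\textstyle\sum_rx_r=|H|+\gamma\leq1.
\]
Call $r$ \emph{active} if $x_r\geq\delta$. In particular, $k$ is active.

Consider the subnetwork made up of $P$ and the active detours. For $\theta\in[\theta_0,1-\delta]$, keep the losses of $O$ on $P$, put $\theta x_r$ on the first edge of each active detour $r$, and put zero on its other edges. As $|T|>\gamma$, every outcome in this subnetwork has total at least $\theta(|H|+\gamma)$.

We claim that every outcome $O'\neq O$ in the subnetwork is good. Suppose first that $O'$ uses detour $k$. The loss on that detour counts towards $\lambda_u$ only if $c_k=u$, in which case $x_k=\gamma$. Hence
\[
\lambda_u(O')\leq\theta\gamma+\delta^2\leq2\theta\gamma=\eps\theta\cdot\eps/n\leq\eps\theta|H|\leq\eps|O'|,
\]
and $O'$ is good by $(I_u)$. Otherwise, $O'=H'\oplus T$, where $H'$ uses some active detour $r<k$. Then $|H'|\leq|H|-(1-\theta)x_r\leq|H|-\delta^2$, and $O'$ is good by \eqref{EQ:minimal}.

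\medskip
\textsc{Part V: No agent takes a detour.}
For active $r$, let $G_r$ be the game restricted to $P$ and the active detours numbered $r$ or higher. We show, by downward induction over active $r$, that $O$ is the only equilibrium outcome of $G_r$ for every $\theta\in[\theta_0,1-\delta]$.

The first agent with a choice in $G_r$ is $c=c_r$. If she stays on $P$, the outcome is $O$. This is trivial for $r=k$ and is the induction hypothesis otherwise. If she takes her detour, then all possible outcomes are good and all later decision makers have positive weight. Every equilibrium then yields the liabilities $z_r(\theta)\,w$, where $z_r(\theta)$ is the least total of an outcome in $G_r$ that uses detour $r$. The function $z_r$ is continuous.

By Proposition~\ref{PR:restrict}, \textit{pairwise collusion-proofness} holds in $G_r$. If $\phi_c(O)=w_cz_r(\theta)$, then both moves are optimal. Antisymmetry of $\preceq_c$ gives $\phi(O)=z_r(\theta)\,w$, so $O$ is good by balance, a contradiction. Hence $\phi_c(O)-w_cz_r(\theta)$ has the same non-zero sign for all $\theta$.

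Suppose that the sign is positive. Then $c$ takes the detour at $\theta=1-\delta$, so $z_r(1-\delta)\,w\preceq_c\phi(O)$. Apply this and \eqref{EQ:under} to the agents $c$ and $i$, who may coincide:
\[
(w_c+w_i)\,z_r(1-\delta)\leq\phi_c(O)+\phi_i(O)\leq(w_c+w_i)(|H|+\delta).
\]
But $z_r(1-\delta)\geq(1-\delta)(|H|+\gamma)\geq|H|+\gamma-\delta>|H|+\delta$. So the sign is negative, and $c$ stays on $P$ for every $\theta$. This completes the downward induction.

Finally, take the smallest active $r$ and $\theta=\theta_0$. The outcome that uses all active detours has a loss of at most $\theta_0$ on them, at most $n\delta$ on the inactive segments, and at most $\delta^2$ after $c_{k+1}$. Since $\phi(O)\preceq_{c_r}z_r(\theta_0)\,w$, \eqref{EQ:bound} and \eqref{EQ:delta} give
\[
\eps<|O|\leq(n-1)\,z_r(\theta_0)\leq(n-1)\bigl(\theta_0+(n+1)\delta\bigr)<\eps.
\]
This contradiction proves $(I_{u+1})$, and with it statement (a).
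\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:sharp}]
Property (a) is preserved by subdivision. Indeed, edge-disjoint paths remain edge-disjoint, and a new agent on a path is avoided by its backup. So (a) implies (b) by Theorem~\ref{TH:three}. Fixed-weight rules are stage rules, so (b) implies (c). It remains to construct a counterexample to (c) when (a) fails. Note that $D$ is non-empty and is unchanged by subdivision.

\medskip
\textsc{Case 1:} Some path $P$ shares an edge with every path.
Let $P$ have $p$ edges. Subdivide an edge outside $P$ until $n-|D|\geq p|D|$. Let the decision makers share every loss equally, with one exception. If $P$ is canceled and all of its edges have the same positive loss, then the agents outside $D$ share the total equally. This rule satisfies \textit{realized-loss dependence} and \textit{scale invariance}.

Unless $\ell$ is a positive constant on $P$, the game is that of a fixed-weight rule, and collusion does not pay. Suppose that $\ell$ equals $a>0$ on each edge of $P$. Every other path has loss at least $a$, so each decision maker pays at least $a/|D|$ on it. On $P$ she pays nothing. By backward induction along $P$, it is the only equilibrium path. On $P$, a decision maker and any partner together pay at most $pa/(n-|D|)\leq a/|D|$. After a deviation that changes the path, the deviator alone pays at least this much. So \textit{pairwise collusion-proofness} holds. But if all edges outside $P$ have zero loss, then $P$ is inefficient.

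\medskip
\textsc{Case 2:} There is a bottleneck.
Subdivide until $n\geq2|D|$. There are at least two stages from $s$, and one of them contains more than one subpath. Fix a subpath $A$ of that stage. Let $w_j=1/n$ for all $j$. Let $w'_i=1/(2n)$ for $i\in D$, and divide the remaining weight equally among the other agents. Then $w'_j\leq3/(2n)$ for all $j$, so $w'\preceq_iw$ and $w'_i<w_i$ for each $i\in D$. Define
\[
\phi(P,\ell)=
\begin{cases}
\ell(P)\,w' & \text{if $P$ contains $A$ and $\ell(A)=0$,}\\
\ell(P)\,w & \text{otherwise.}
\end{cases}
\]
This rule satisfies \textit{realized-loss dependence} and \textit{scale invariance}. If $\ell(A)>0$, the game is that of $\phi^w$.

Let $\ell(A)=0$, and call a history \emph{open} if it extends to a path containing $A$. Let $z$ be the least total that is still attainable after a history. We claim that the equilibrium liabilities are $zw'$ if the history is open and $zw$ otherwise. The second case is a fixed-weight game. In the first, some cheapest extension contains $A$. By backward induction, moving along it yields $zw'$, and every other move yields a vector $v\in\{z'w',z'w\}$ with $z'\geq z$. For the decision maker $i$ who moves, $zw'\preceq_iv$, and $zw'_i=v_i$ only if $zw'=v$. This proves both the claim and \textit{pairwise collusion-proofness}.

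Now put zero losses on the stage of $A$ and unit losses elsewhere. The least total $z$ is positive. Some efficient path does not contain $A$. It yields $zw\neq zw'$, so it is not an equilibrium path.
\end{proof}

\section{Independence of axioms} \label{APP:independence}

None of the three axioms in Theorem~\ref{TH:three}(a) can be dropped. Fix a network without bottlenecks and distinct, strictly positive $w,w'\in\Delta^N$. None of the following rules is a fixed-weight rule, and each satisfies the two axioms not named.

\begin{itemize}
\item Without \textit{realized-loss dependence}: Use the weights $w$ if every edge of the network has a positive loss, and $w'$ otherwise. At each $\ell$, the game is that of a fixed-weight rule.
\item Without \textit{pairwise collusion-proofness}: Use the weights $w$ on one designated path and $w'$ on all others.
\item Without \textit{scale invariance}: Use the stage rule with $f(x)=\min\{x,1\}\,w+\max\{x-1,0\}\,w'$.
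\end{itemize}

\section{Additional results} \label{APP:additional}

\begin{observation}[Subdivisions are needed in Theorem~\ref{TH:sharp}]
The four-agent network with edges $sa$, $sb$, $ab$, $at$, and $bt$ does not have backup paths. Still, Axioms 2--4 characterize the fixed-weight rules on it.
\end{observation}

\begin{proof}
The path $s\to a\to b\to t$ shares an edge with both other paths. There are no bottlenecks, so \textsc{Parts I} and \textsc{II} of the proof of Theorem~\ref{TH:three} apply. They give $w$ with $w_s,w_a>0$ such that all outcomes on $s\to a\to t$ and $s\to b\to t$ are good.

Suppose that $O$ is a bad outcome on the third path, with losses $x$, $y$, and $z$ on $sa$, $ab$, and $bt$. Applying \eqref{EQ:ray} at $s$ and at $a$ gives $\phi(O)\preceq_szw$ and $\phi(O)\preceq_axw$. Pairing $s$ with $b$ and $a$ with $t$, we obtain
\[
x+y+z\leq(w_s+w_b)z+(w_a+w_t)x.
\]
Both coefficients are less than one, so $x=y=z=0$. Then $O$ is good, a contradiction.
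\end{proof}

Figure~\ref{FIG:bridge} shows a subdivision of this network, and the rule described there is the one from \textsc{Case~1} in the proof of Theorem~\ref{TH:sharp}.

\end{document}
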